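\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}{A}
\numberwithin{equation}{section}

\newcommand{\Xset}{\mathsf{X}}
\newcommand{\Xsigma}{\mathcal{X}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cPP}{\check{\mathbb{P}}_x}
\newcommand{\cPE}{\check{\mathbb{E}}_x}
\newcommand{\csigma}{\check{\sigma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand{\hyps}{\textbf{A\ref{A:small}--\ref{A:drift}}}

\title[Regeneration times of subgeometric Markov chains]
{A Short Proof of the Bounds on Regeneration Times for Subgeometric Markov Chains}
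\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Douc, Guillin and Moulines bounded the modulated moments and the tail of an
excursion of the split chain under a minorization condition and a subgeometric
drift condition. This note gives a short, self-contained proof of their
theorem, with explicit constants. The two moment bounds come from one
telescoping sum. The tail bound follows from them by a pointwise inequality
and the Markov inequality. Two constants in the original statement need a
correction, as an example shows.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the regeneration time of a Markov chain $\{X_k\}_{k\ge0}$
with transition kernel $P$ on a measurable space $(\Xset,\Xsigma)$. Under a
geometric drift condition, bounds on this time were given by \citet{RT}. The
subgeometric case is the main theorem of \citet[Theorem~4]{DGM}, hereafter
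DGM. It consists of two moment bounds and a tail bound for the sum of an
unbounded function along an excursion. DGM apply it to the central limit
theorem, to moderate deviations and to deviation inequalities. Our subject is
the theorem itself, and we do not return to these applications.

Regenerations are produced by the splitting technique of \citet{Num} and
\citet{AN}, which needs the following condition.

\begin{hyp}\label{A:small}
For some set $C\in\Xsigma$, some $\epsilon\in(0,1]$ and some probability
measure $\nu$, we have $P(x,\cdot)\ge\epsilon\nu(\cdot)$ whenever $x\in C$.
\end{hyp}

The proof in DGM starts with a change of measure from the split chain to an
auxiliary chain driven by the residual kernel. It cuts the excursion at the
successive visits to $C$, bounds each piece by a return-time estimate, and
sums the pieces using the submultiplicativity of the rate. For the tail, it
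stops the chain when the drift function first crosses a level $K$, applies the
strong Markov property, and controls the overshoot by a second decomposition
over the visits to $C$. We know of no other proof of the tail bound.

The proof below needs none of these steps. The indicator of $C$ in the drift
condition is, up to the factor $\epsilon$, the conditional probability of a
regeneration. When the drift inequality is summed up to the first
regeneration, all these indicators therefore reduce to a single term. This
gives both moment bounds. Our main observation is that the tail bound then
needs no further study of the chain: the function being summed is at most a
constant plus a multiple of the drift rate (inequality \eqref{eq:split}), and
each moment bound controls one of these two parts.

The tools used for the moments are known. The summation is that of the
comparison theorem \citep[Theorem~14.2.2]{MT}. It is carried up to a
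regeneration time by \citet[Lemma~2.1]{GLL}, and up to a coupling time by
\citet{AFV}, who treat the rate by a recursion over the visits to the small
set. Concave transforms of a drift function appear in \citet[Lemma~3.5]{JR}.
The transform $\Phi_\psi$ below is the one used in DGM, and the transforms
$\Phi^{-1}(\Phi+n)$ are due to \citet[Proposition~2.1]{DFMS}. The closest
precedent for our moment argument is the proof of Proposition~2.5 in that
paper, where a boundary term at the return time to an accessible set is
produced and absorbed in the same way. Inequality \eqref{eq:split} is an
elementary interpolation, in the spirit of the Young inequalities of
\citet[Section~2.2]{DFMS}; we have not seen it used for the tail of an
excursion. No result from these papers is assumed.

Section~\ref{sec:bounds} contains the statements.
Appendices~\ref{app:prop} and~\ref{app:theo} contain the whole proof.
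Appendix~\ref{app:example} gives the example showing that two constants in the
statement of DGM must be corrected. All references to DGM are to the arXiv
version.

\section{Moment and tail bounds for the excursion}
\label{sec:bounds}

Under \textbf{A\ref{A:small}}, the split chain $\{(X_n,d_n)\}_{n\ge0}$ started
from $X_0=x$ is built as follows. Put
$\FF_n\eqdef\sigma(X_0,\dots,X_n,d_0,\dots,d_{n-1})$. Given $\FF_n$, the
variable $d_n$ is Bernoulli with parameter $\epsilon\one_C(X_n)$. Given
$\FF_n$ and $d_n$, the state $X_{n+1}$ has law
\[
\nu \quad\text{if } d_n=1,
\qquad
\frac{P(X_n,\cdot)-\epsilon\one_C(X_n)\nu}{1-\epsilon\one_C(X_n)}
\quad\text{if } d_n=0 .
\]
We write $\cPP$ and $\cPE$ for the corresponding probability and expectation
(indexed by $\check\delta_x$ in DGM). We use only two immediate consequences
of the construction:
\begin{equation}\label{eq:onestep}
\cPP(X_{n+1}\in\cdot\mid\FF_n)=P(X_n,\cdot),
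\qquad
\cPE[d_n\mid\FF_n]=\epsilon\one_C(X_n).
\end{equation}
The regeneration time, the length of the excursion and its truncation at an
integer $N\ge1$ are
\[
\csigma\eqdef\inf\{k\ge0: d_k=1\},\qquad T\eqdef\csigma+1,\qquad
T_N\eqdef T\wedge N .
\]
Note that $\{T>n\}=\{d_0=\dots=d_{n-1}=0\}\in\FF_n$. The second assumption is
the drift condition of \citet{DFMS}.

\begin{hyp}\label{A:drift}
A measurable function $V:\Xset\to[1,\infty)$ with
$v_C\eqdef\sup_CV<\infty$ and a constant $b>0$ satisfy
\[
PV\le V-\varphi\circ V+b\one_C ,
\]
where $\varphi:[1,\infty)\to(0,\infty)$ is concave, non-decreasing and
differentiable, with $\varphi(v)\to\infty$ and $\varphi'(v)\to0$ as
$v\to\infty$.
\end{hyp}

We abbreviate $V_k\eqdef V(X_k)$. The next proposition is the only place where
the dynamics of the chain is used.

\begin{proposition}\label{prop:sum}
Assume \hyps. Let $g,f_0,f_1,\dots$ be non-negative measurable functions on
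$[1,\infty)$. Suppose that each $f_n$ is non-decreasing, concave and
differentiable, and that
\begin{equation}\label{eq:cond}
f_{n+1}-f_n+g\le\varphi f_{n+1}',\qquad n\ge0 .
\end{equation}
Then, for all $x\in\Xset$ and $N\ge1$,
\begin{equation}\label{eq:sum}
\cPE\Big[f_{T_N}(1)+\sum_{k=0}^{T_N-1}g(V_k)\Big]
\le f_0(V(x))+\frac b\epsilon\,\cPE\big[f_{T_N}'(1)\big].
\end{equation}
\end{proposition}

See Appendix~\ref{app:prop} for the proof. To state the theorem, set
\[
\Phi(v)\eqdef\int_1^v\frac{du}{\varphi(u)},\qquad
H\eqdef\Phi^{-1},\qquad
r_\varphi\eqdef\frac{\varphi\circ H}{\varphi(1)} .
\]
Since $\varphi$ grows at most linearly, $\Phi$ is unbounded. Hence $H$ is an
increasing bijection from $[0,\infty)$ onto $[1,\infty)$, and
$H'=\varphi\circ H$. We put $H(\infty)=\infty$.

Let $\GG(\varphi)$ be the class of non-decreasing functions $\psi$ on
$[1,\infty)$ for which $\psi/\varphi$ is non-increasing. Such a function
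satisfies $\psi(u)\le\psi(v)\le\psi(u)\varphi(v)/\varphi(u)$ for $u\le v$. It
is therefore continuous and, $\varphi$ being unbounded, either positive or
identically zero. We discard the zero function, and write
\[
\Phi_\psi(v)\eqdef\int_1^v\frac{\psi(u)}{\varphi(u)}\,du,\qquad
S_\psi\eqdef\sum_{k=0}^{\csigma}\psi(V_k).
\]
The bounds involve the constants
\begin{equation}\label{eq:const}
a\eqdef\frac{b}{\epsilon\varphi(1)},\qquad
D_\delta\eqdef\sup_{v\ge1}\big\{(1+\delta)a\varphi(v)-\delta v\big\}^+ ,
\quad\delta>0 .
\end{equation}
Here $D_\delta$ is finite because $\varphi'(v)\to0$.

\begin{theorem}\label{theo:main}
Assume \hyps. For all $x\in\Xset$, $\psi\in\GG(\varphi)$ and $\delta>0$,
\begin{gather}
\cPE[S_\psi]\le\Phi_\psi(V(x))+a\psi(1), \label{eq:psi}\\
\varphi(1)\,\cPE\Big[\sum_{k=0}^{\csigma}r_\varphi(k)\Big]
\le\cPE[H(T)]\le(1+\delta)V(x)+D_\delta . \label{eq:rate}
\end{gather}
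Moreover, for all $c\in(0,1)$, $K\ge1$ and $M>0$,
\begin{equation}\label{eq:tail}
\cPP(S_\psi\ge M)\le(2+D_1)
\left[\frac1{H(cM/\psi(K))}+\frac{\psi(K)}{(1-c)M\varphi(K)}\right]V(x).
\end{equation}
\end{theorem}

Weakening these bounds gives Theorem~4 of DGM. Both statements are proved in
Appendix~\ref{app:theo}.

\begin{corollary}[Douc, Guillin and Moulines]\label{coro:DGM}
Under the same assumptions, and for the same ranges of the parameters,
\begin{gather}
\cPE[S_\psi]\le\Phi_\psi(V(x))\one_{C^c}(x)+B_\psi, \label{eq:DGM1}\\
\cPE\Big[\sum_{k=0}^{\csigma}r_\varphi(k)\Big]
\le\frac{1+\delta}{\varphi(1)}\,V(x)\one_{C^c}(x)+B_\varphi, \label{eq:DGM2}\\
\cPP(S_\psi\ge M)\le\kappa
\left[\frac1{\Phi^{-1}(cM/\psi(K))}+\frac{\Phi_\psi(K)+1}{(1-c)MK}\right]V(x),
\label{eq:DGM3}
\end{gather}
where $B_\psi=\Phi_\psi(v_C)+a\psi(1)$,
$B_\varphi=\{(1+\delta)v_C+D_\delta\}/\varphi(1)$ and, with $1/0=\infty$,
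\[
\kappa=(2+D_1)\min\left\{\frac K{K-1},\ 1\vee\frac{\psi(1)}{\varphi(1)}\right\}.
\]
\end{corollary}

For each $K>1$, the constant $\kappa$ is bounded independently of $\psi$, as
DGM assert. For each $\psi$, it is bounded independently of $c$ and $K$, which
allows these parameters to be optimized. For $K\ge2$, the single value
$2(2+D_1)$ serves for all $\psi$, $c$ and $K$.

The corollary departs from the wording of DGM in two places. First, they write
\eqref{eq:DGM2} without the factor $1/\varphi(1)$, although it is present in
the return-time estimate that they use. Their form follows from
\eqref{eq:DGM2} when $\varphi(1)\ge1$, and can fail otherwise. Second, their
wording makes $\kappa$ independent of $\psi$ also at the endpoint $K=1$. This
holds under a normalization such as $\psi(1)\le\varphi(1)$, but fails without
one. Appendix~\ref{app:example} exhibits both failures.

We end by evaluating \eqref{eq:tail} in two cases considered in DGM. The
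implied constants do not depend on $x$ or $M$.

\medskip
\noindent\textbf{Polynomial ergodicity.}
Let $\varphi(v)=v^\alpha$ and $\psi(v)=v^\beta$, with $\alpha\in(0,1)$ and
$\beta\in[0,\alpha]$, so that $H(t)=\{1+(1-\alpha)t\}^{1/(1-\alpha)}$. For
$M\ge1$, take $c=1/2$ and $K=M^{1/(1+\beta-\alpha)}$. Both terms in the
bracket of \eqref{eq:tail} are then $O(1/K)$, and
\[
\cPP(S_\psi\ge M)=O\big(V(x)\,M^{-1/(1+\beta-\alpha)}\big).
\]

\medskip
\noindent\textbf{Subexponential ergodicity.}
Let $\varphi(v)=(v+d)\log^{-\alpha}(v+d)$ and $\psi(v)=\log^\beta(v+d)$, with
$\alpha>0$, $\beta\ge0$ and $d$ large. For large $M$, take $c=1/(1+\alpha)$
and define $K$ by $\log^{1+\alpha+\beta}(K+d)=M$. Then
$cM/\psi(K)\ge\Phi(K)$, both terms are again $O(1/K)$, and
\[
\cPP(S_\psi\ge M)=O\big(V(x)\exp\{-M^{1/(1+\alpha+\beta)}\}\big).
\]

\appendix

\section{Proof of Proposition \ref{prop:sum}}
\label{app:prop}

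\begin{proof}
All the variables below are integrable, because $\cPE[V_n]\le V(x)+nb$ and the
functions $f_n$, $\varphi$ and $g\le f_0+f_1'(1)\varphi$ grow at most
linearly. We bound $f_{n+1}$ by its tangent at $V_n$ and apply the drift
condition. We then use \eqref{eq:cond}, the inequalities
$0\le f_{n+1}'\le f_{n+1}'(1)$, and \eqref{eq:onestep}:
\begin{align*}
\cPE[f_{n+1}(V_{n+1})\mid\FF_n]
&\le f_{n+1}(V_n)+f_{n+1}'(V_n)\{-\varphi(V_n)+b\one_C(X_n)\}\\
&\le f_n(V_n)-g(V_n)+\frac b\epsilon\,f_{n+1}'(1)\,\cPE[d_n\mid\FF_n].
\end{align*}
Integrate over the event $\{T>n\}\in\FF_n$ and sum over $0\le n<N$. The sum
telescopes to
\[
\cPE\Big[f_{T_N}(V_{T_N})+\sum_{n=0}^{T_N-1}g(V_n)\Big]
\le f_0(V(x))+\frac b\epsilon\,\cPE\Big[\sum_{n=0}^{T_N-1}f_{n+1}'(1)\,d_n\Big].
\]
Since $d_n=0$ for $n<T_N-1$, the sum on the right is at most $f_{T_N}'(1)$. On
the left, $f_{T_N}(V_{T_N})\ge f_{T_N}(1)$.
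\end{proof}

\section{Proof of Theorem \ref{theo:main} and Corollary \ref{coro:DGM}}
\label{app:theo}

\begin{proof}[Proof of \eqref{eq:psi}]
Take $g=\psi$ and $f_n=\Phi_\psi$ for all $n$. The derivative
$\Phi_\psi'=\psi/\varphi$ is positive and non-increasing, and \eqref{eq:cond}
holds with equality. Let $N\to\infty$ in \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:rate}]
The first inequality holds because $H'=\varphi(1)r_\varphi$ is non-decreasing.
For the second, take $g=0$ and $f_n(v)=H(\Phi(v)+n)$. With $t=\Phi(v)$,
\[
f_n'(v)=\frac{H'(t+n)}{\varphi(v)}=\frac{H'(t+n)}{H'(t)} .
\]
This ratio is positive. It is non-increasing in $t$, because
$(\log H')'=\varphi'\circ H$ is non-increasing. So $f_n$ is increasing and
concave. Condition \eqref{eq:cond} reads $H(t+n+1)-H(t+n)\le H'(t+n+1)$, which
holds since $H$ is convex. Thus \eqref{eq:sum} gives
\[
\cPE\big[H(T_N)-a\,\varphi(H(T_N))\big]\le V(x).
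\]
By \eqref{eq:const}, $v\le(1+\delta)\{v-a\varphi(v)\}+D_\delta$ for all
$v\ge1$. Hence $\cPE[H(T_N)]\le(1+\delta)V(x)+D_\delta$, and we let
$N\to\infty$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:tail}]
Put $\rho=\psi(K)/\varphi(K)$. We have $\psi(v)\le\psi(K)$ for $v\le K$, and
$\psi(v)\le\rho\varphi(v)$ for $v\ge K$. Therefore
\begin{equation}\label{eq:split}
\psi\le\psi(K)+\rho\,\varphi,
\qquad\text{and so}\qquad
S_\psi\le\psi(K)\,T+\rho\,S_\varphi .
\end{equation}
If $S_\psi\ge M$, then $\psi(K)T\ge cM$ or $\rho S_\varphi\ge(1-c)M$. By the
Markov inequality,
\[
\cPP(S_\psi\ge M)\le\frac{\cPE[H(T)]}{H(cM/\psi(K))}
+\frac{\rho\,\cPE[S_\varphi]}{(1-c)M}.
\]
Now $\cPE[H(T)]\le2V(x)+D_1$ by \eqref{eq:rate}, and
$\cPE[S_\varphi]\le V(x)-1+b/\epsilon$ by \eqref{eq:psi}. Both are at most
$(2+D_1)V(x)$, since $V\ge1$ and $D_1\ge2b/\epsilon-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:DGM}]
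For \eqref{eq:DGM1} and \eqref{eq:DGM2}, bound $V(x)$ by $v_C$ when $x\in C$.
For \eqref{eq:DGM3}, the monotonicity of $\psi/\varphi$ gives
$(K-1)\rho\le\Phi_\psi(K)$ and $\rho\le\psi(1)/\varphi(1)$. Hence
\[
K\rho\le\Phi_\psi(K)+\frac{\psi(1)}{\varphi(1)}
\qquad\text{and, if } K>1,\qquad
K\rho\le\frac K{K-1}\,\Phi_\psi(K).
\]
So $(2+D_1)\rho\le\kappa\{\Phi_\psi(K)+1\}/K$, which we insert in
\eqref{eq:tail}.
\end{proof}

\section{Necessity of the two corrections}
\label{app:example}

This appendix is not used in the proof. Let $\Xset=\{0,1,2,\dots\}$ and
$P(x,\cdot)=\delta_{(x-1)^+}$, with $C=\{0\}$, $\nu=\delta_0$ and
$\epsilon=1$. Then $\csigma=x$ under $\cPP$. Take $\varphi(v)=\sqrt v/2$, so
that $H(t)=(1+t/4)^2$ and $r_\varphi(k)=1+k/4$. Define
$V:\Xset\to[1,\infty)$ recursively by
\[
V(0)=1,\qquad V(x)-\varphi(V(x))=V(x-1),\quad x\ge1 .
\]
Then \hyps\ hold with $b=1/2$, and so does the additional condition $\nu(C)=1$
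of DGM. As $x\to\infty$, we have $V(x)\to\infty$ and $V(x-1)/V(x)\to1$. Thus
\[
\sqrt{V(x)}-\sqrt{V(x-1)}
=\frac{\sqrt{V(x)}/2}{\sqrt{V(x)}+\sqrt{V(x-1)}}\longrightarrow\frac14 ,
\]
and $V(x)\sim x^2/16$. It follows that
\[
\sum_{k=0}^{\csigma}r_\varphi(k)\sim\frac{x^2}8\sim2V(x)=\frac{V(x)}{\varphi(1)} .
\]
So the factor $1/\varphi(1)$ in \eqref{eq:DGM2} cannot be removed.

Next take $K=1$, $c=1/2$, $\psi=\lambda\varphi$ with $\lambda>0$, and
$M=\lambda\{V(x)-1/2\}$. The recursion for $V$ gives $S_\psi=M$, so
\eqref{eq:DGM3} reads
\[
1\le\kappa\left[\frac1{H(V(x)-1/2)}+\frac2{\lambda\{V(x)-1/2\}}\right]V(x).
\]
If $\kappa$ were independent of $\psi$, the right-hand side would tend to $0$
on letting $\lambda\to\infty$ and then $x\to\infty$. So at $K=1$ the constant
must depend on the normalization of $\psi$.

\end{document}
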